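\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{them}[prop]{Theorem}
\newtheorem{nothem}{Theorem}
\theorembodyfont{\upshape}
\newtheorem{defn}[prop]{Definition}
\newtheorem{numrmk}[prop]{Remark}

\newenvironment{pf}{\begin{trivlist}\item[]{\sc Proof.}}%
            {\nolinebreak $\Box$ \end{trivlist}}

\newcommand{\del}{\partial}
\newcommand{\shom}{\mathop{\rm Hom}\nolimits^{\scriptscriptstyle\Delta}}
\newcommand{\Deru}{\mathop{\underline{\rm Der}}\nolimits}
\newcommand{\intD}{{\textstyle\int_\Delta}}
\newcommand{\ints}{{\textstyle\int_0^s}}
\newcommand{\intI}{{\textstyle\int_0^1}}

\title{{\bf \LARGE Linearization of Homotopy Groups:} \\
{\bf \Large A Proof by Straightening}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

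\begin{abstract}
We give a short proof of Behrend's theorem that the homotopy groups of
the space of morphisms from a resolving algebra $B$ to a differential
graded algebra $A$ are computed by the derivations from $B$ to $A$.
One recursive formula {\em straightens} every spherical simplex into a
derivation. Being natural in $A$, it straightens homotopies as well,
and so it inverts Behrend's map. The proof uses no finiteness
hypothesis and no model category.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The main theorem of Behrend's paper~\cite{Beh} linearizes the homotopy
groups of the space of morphisms between two differential graded
algebras. Our goal is a proof which can be checked directly from the
definitions. It rests on two principles:

(i) The volume form $\omega$ of the $\ell$-simplex is closed and has
square zero. So a morphism of the shape $P+\omega D$ is the same thing
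as a closed derivation $D$.

(ii) A homotopy between objects with values in $A$ is an object of the
same kind with values in $A[s,ds]$. So every construction which is
natural in $A$ respects homotopies.

It is therefore enough to deform each spherical simplex into the shape
$P+\omega D$, naturally in $A$, without moving those which have this
shape already.

\subsubsection*{The main results}

The terminology is recalled in Section~\ref{sec.rev}. We put
$$\omega=(-1)^{\frac12\ell(\ell-1)}\,\ell!\;dt_1\wedge\ldots\wedge
dt_\ell\,.$$

\begin{nothem}\label{main}
Let $C\to B$ be a resolving morphism, with $C$ concentrated in
non-positive degrees, and let $P:B\to A$ be any morphism of
differential graded algebras. For every $\ell\geq1$, the map
\begin{align*}
\Xi_\ell:h^{-\ell}\Deru_C(B,A)&\longrightarrow
\pi_\ell\big(\shom_C(B,A),P\big)\\*
D&\longmapsto P+\omega D
\end{align*}
is well-defined and bijective. It is a group isomorphism provided that

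(i) $\ell\geq2$, or

(ii) $B$ has a basis over $C$ whose elements all have the same degree.

\noindent In Case~(ii) there is also a bijection $\Xi_0$, for $\ell=0$.
\end{nothem}

For $C=k$ and perfect resolving algebras $A$ and $B$, this is the
theorem in the introduction of~\cite{Beh}. The relative version and
the case $\ell=0$ are Theorem~4.11, the second half of Corollary~4.12,
and Corollary~4.9 there. The map $\Xi_\ell$ is Behrend's, including its
sign.

Behrend starts from the case of one generator, compares the boundary
maps of two long exact sequences, and applies the five lemma, in a
modified form for $\ell=1$. He reaches perfect algebras through a
spectral sequence, the vanishing of a $\varprojlim^1$, and the Milnor
sequence. His results on inverse limits over truncations are not
needed here, and we do not reprove them.

The closest earlier argument, and the simplest we know in this
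generality, is that of Block and Lazarev~\cite{BL}, which has a
precursor for ring spectra in~\cite{Laz}. It replaces the forms on the
sphere by the cohomology of the sphere, which is a square zero
extension, and then computes in the homotopy category of algebras
over~$A$. It needs no finiteness assumption, but it rests on the
closed model structure, on its compatibility with the simplicial
structure, and on the invariance of homotopy classes under
quasi-isomorphisms. We keep the square zero extension. In place of
this machinery we use Formula~(\ref{formula}) and a change of
coordinates on the simplex. Injectivity then needs no second lifting
argument, the case $\ell=1$ is treated with all the others, and the
inverse of $\Xi_\ell$ comes out explicitly.

Berglund~\cite{Ber} proves the analogous theorem for nilpotent
$L_\infty$-algebras by the five lemma. The later proofs of
Robert-Nicoud and Vallette~\cite{RV} and, for complete dg Lie
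algebras, of Berglund~\cite{Ber2} go through Getzler's
$\infty$-groupoid and through the gauge group, respectively. Versions
for topological function spaces go back to Sullivan~\cite{Sul};
see~\cite{LS,BM,Her}.

\subsubsection*{Overview}

Section~\ref{sec.DGA} fixes notation and proves two elementary lemmas,
one on forms and one on homotopies. Section~\ref{sec.lin} contains the
straightening formula and the proof of Theorem~\ref{main}. From the
literature we use only Stokes' theorem and basic facts about Kan
complexes, which are stated where they occur.

\subsubsection*{Acknowledgements}

Principle~(i) is used in~\cite{Beh} and~\cite{BL}. The suggestion to
work with the inclusion of $k\omega$ into the forms vanishing on the
boundary is recorded, and attributed to the referee, in a remark
in~\cite[Section~4]{Ber}. Formula~(\ref{formula}) is the inductive
step of the classical lifting lemma for Sullivan algebras
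(see~\cite[Section~12]{FHT}), with all choices made by one fixed
contraction. Contractions are used in a similar spirit in Getzler's
gauge fixing~\cite{Get}. Lemma~\ref{forms} is classical, and we take
the extension formula in its proof from~\cite{Ber2}, where it is
traced to~\cite{Get}. The simplex in Lemma~\ref{hom} is the usual one,
as in~\cite{Beh,Ber}. Our contribution is the reduction of the theorem
to the natural retraction of Lemma~\ref{straight}.

\section{Differential Graded Algebras}\label{sec.DGA}

\subsection{Review and terminology}\label{sec.rev}

Let $k$ be a field of characteristic zero. Differential graded
algebras are unital graded commutative $k$-algebras with a
differential of degree $+1$. We write $\bar a$ for the degree of $a$
and $h^\ast$ for cohomology. Tensor factors are permuted by the Koszul
sign rule.

\paragraph{Resolving morphisms}

A morphism $C\to B$ is {\bf resolving} if, as a graded algebra, $B$ is
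free over $C$ on a set of homogeneous elements of degree $\leq0$,
called a {\bf basis}. A {\bf resolving algebra} is the case $C=k$. The
perfect ones are singled out by finiteness conditions, which will play
no role.

Fix a resolving morphism $C\to B$, with $C$ in non-positive degrees,
and fix a basis. The letter $x$ always denotes a basis element. For
degree reasons, $dx$ lies in the subalgebra generated by $C$ and the
basis elements of degree $>\bar x$. So a morphism $H$ given on $C$ can
be extended to $B$ by {\em induction over the basis}, in order of
decreasing degree. At each step the cocycle $H(dx)$ is already known,
and we have to supply an element $H(x)$ of degree $\bar x$ with
$dH(x)=H(dx)$.

\paragraph{Derivations}

A {\bf $B$-algebra} is a differential graded algebra $A$ with a
morphism $P:B\to A$. The composition of $P$ with an inclusion
$A\to\Omega\otimes A$ is again called $P$. An element of degree $m$ of
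$\Deru_C(B,A)$ is a linear map $D:B\to A$ of degree $m$, zero on $C$,
such that
$$D(bb')=D(b)P(b')+(-1)^{m\bar b}P(b)D(b')\,.$$
The differential of this complex is $\delta D=dD-(-1)^mDd$.

\paragraph{The interval}

Write $A[s,ds]=k[s,ds]\otimes A$. The {\bf ends} $e|_0$ and $e|_1$ of
an element $e$ are obtained by setting $ds=0$ and $s=0$ or $s=1$. The
operator $\ints$ sends $f(s)\,a$ to zero and $f(s)\,ds\,a$ to
$F(s)\,a$, where $F'=f$ and $F(0)=0$. It satisfies
\begin{equation}\label{ftc}
d\ints e+\ints de=e-e|_0\,.
\end{equation}
We put $\intI e=(\ints e)|_1$.

\paragraph{The space of morphisms}

Let $\Omega_n$ be the algebra of polynomial forms on the simplex
$\Delta^n=\{t_0+\ldots+t_n=1\}$. These form a simplicial algebra,
whose face map $\del_i$ is restriction to $t_i=0$. We denote the
degeneracies by $\sigma_i$. The $n$-simplices of $\shom_C(B,A)$ are
the morphisms $B\to\Omega_n\otimes A$ which agree with $P$ on $C$.
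This simplicial set is a Kan complex (see Remark~\ref{kan}), with base
point~$P$.

Recall from~\cite[\S\S3--5]{May} the description of $\pi_\ell$ for a
Kan complex with base point $P$. Its elements are represented by the
$\ell$-simplices all of whose faces are $P$. Two of these, $h_0$ and
$h_1$, have the same class if and only if they are joined by a
simplicial homotopy which is constant on the boundary, and also if and
only if some $(\ell+1)$-simplex has faces $(P,\ldots,P,h_0,h_1)$. If
some $(\ell+1)$-simplex has faces $(P,\ldots,P,h,g,h')$, then
$[g]=[h][h']$.

\subsection{Forms vanishing on the boundary}

Let $I_n\subset\Omega_n$ be the ideal of forms which restrict to zero
on all faces, with $I_0=k$. Fix $\ell\geq1$ and write $I=I_\ell$. Then
$\omega\in I$, $d\omega=0$ and $\omega^2=0$. Let
$\intD:\Omega_\ell\to k$ be integration over $\Delta^\ell$, oriented
so that $\intD\omega=1$. It makes sense over $k$, because monomials
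have rational integrals.

\begin{lem}\label{forms}
There is a linear map $\kappa:I\to I$ of degree $-1$ such that
$\kappa\omega=0$ and
$\alpha-d\kappa\alpha-\kappa d\alpha=\omega\intD\alpha$ for all
$\alpha\in I$.
\end{lem}
\begin{pf}
For $n\geq1$, let $N_n\subset\Omega_n$ consist of the forms which
restrict to zero on the faces $t_1=0,\ldots,t_n=0$. It is the tensor
product of the $n$ ideals $(t_i,dt_i)\subset k[t_i,dt_i]$. These are
acyclic by~(\ref{ftc}), and hence so is $N_n$. The sequence
$$0\longrightarrow I_n\longrightarrow
N_n\stackrel{\del_0}{\longrightarrow}I_{n-1}\longrightarrow0$$
is exact. Indeed, a preimage of $\psi\in I_{n-1}$ is
$\sum_{j=1}^nt_j\,p_j^\ast\psi$, where
$p_j(t_0,\ldots,t_n)=(t_1,\ldots,t_j+t_0,\ldots,t_n)$. On $t_0=0$ this
sum is $\psi$. On $t_i=0$, for $i\geq1$, the term $j=i$ vanishes
because of its factor $t_i$, and the others because $p_j$ maps this
face into a face.

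By induction, $h^\ast(I_n)$ is one-dimensional. By Stokes' theorem,
$I=k\omega\oplus K$ as complexes, where $K$ is the kernel of $\intD$
on $I$. So $K$ is acyclic. Take for $\kappa$ a contracting homotopy of
$K$, extended by zero on $k\omega$.
\end{pf}

\begin{numrmk}[Kan property]\label{kan}
For completeness, we fill a horn in $\shom_C(B,A)$ by induction over
the basis. Simplicial vector spaces are Kan
complexes~\cite[Theorem~17.1]{May}, so the given values on $x$ have a
filler $y\in\Omega_n\otimes A$. The cocycle $H(dx)-dy$ vanishes on the
horn. After a permutation of the coordinates it lies in the acyclic
complex $N_n\otimes A$, so it is $dw$ for some $w$ vanishing on the
horn. Put $H(x)=y+w$.
\end{numrmk}

\subsection{Homotopies}

\begin{defn}
For a $B$-algebra $A$, let $Z(A)$ be the set of cocycles of degree
$-\ell$ in $\Deru_C(B,A)$. Let $S(A)$ be the set of {\bf spherical}
simplices, that is, of $\ell$-simplices $h$ of $\shom_C(B,A)$ with
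$h\equiv P$ modulo $I\otimes A$. Both sets are functorial in $A$. Two
elements of $Z(A)$, or of $S(A)$, are {\bf homotopic} if they are the
ends of an element of $Z(A[s,ds])$, or of $S(A[s,ds])$, respectively.
\end{defn}

\begin{lem}\label{homotopy}
(i) Two elements of $Z(A)$ are homotopic if and only if they are
cohomologous.

(ii) Two elements of $S(A)$ are homotopic if and only if they have the
same class in $\pi_\ell\shom_C(B,A)$.
\end{lem}
\begin{pf}
(i) The cocycle $D+\delta(sE)$ has ends $D$ and $D+\delta E$.
Conversely, if $D\in Z(A[s,ds])$, then $E=\intI D$ is a derivation of
degree $-\ell-1$, and $\delta E=D|_1-D|_0$ by~(\ref{ftc}).

(ii) An element of $S(A[s,ds])$ is a morphism
$B\to\Omega_\ell\otimes\Omega_1\otimes A$. Restricting it to the
simplices of the prism $\Delta^\ell\times\Delta^1$ gives a simplicial
homotopy between its ends, constant on the boundary. Conversely, let
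$\Phi$ be a simplex with faces $(P,\ldots,P,h_0,h_1)$. Pull it back
along
$$\Delta^\ell\times\Delta^1\longrightarrow\Delta^{\ell+1}\,,\qquad
(t,s)\longmapsto\big(t_0,\ldots,t_{\ell-1},\,st_\ell,\,
(1-s)t_\ell\big)\,.$$
The result has ends $h_0$ and $h_1$. It equals $P$ on each face
$t_i=0$. For $i<\ell$ this is because $\del_i\Phi=P$, and for $i=\ell$
because $\del_\ell h_0=P$.
\end{pf}

\section{Linearization of homotopy groups}\label{sec.lin}

\subsection{Straightening}

Consider the differential graded subalgebras
$$R'=(k\oplus k\omega)\otimes A\quad\subset\quad R=(k\oplus I)\otimes
A$$
of $\Omega_\ell\otimes A$. Every spherical simplex takes values in
$R$. We call it {\bf standard} if it takes values in $R'$.

A standard simplex is of the form $P+\omega D$, for a unique linear
map $D$ of degree $-\ell$ vanishing on $C$. Since $\omega^2=0$, such a
map $P+\omega D$ is multiplicative if and only if $D$ is a derivation.
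Since $d\omega=0$, it commutes with $d$ if and only if $\delta D=0$.
Thus
$$\xi:Z(A)\longrightarrow S(A)\,,\qquad \xi(D)=P+\omega D\,,$$
is a bijection onto the standard simplices, natural in $A$.

Extend the map $\kappa$ of Lemma~\ref{forms} by zero on $k$, and let
it act on the first factor of $R$. Then
\begin{equation}\label{kappa}
\kappa R\subset I\otimes A\,,\qquad\kappa R'=0\,,\qquad
(1-d\kappa-\kappa d)R\subset R'\,.
\end{equation}

\begin{lem}[Straightening]\label{straight}
There is a map $\lambda:S(A)\to Z(A)$, natural in the $B$-algebra $A$,
such that $\lambda\xi(D)=D$ for all $D$, and $h$ is homotopic to
$\xi\lambda(h)$ for all $h$.
\end{lem}
\begin{pf}
Given $h\in S(A)$, we construct a morphism $H:B\to R[s,ds]$, equal to
$P$ on $C$, such that

(a) $H|_0=h$,

(b) $H\equiv P$ modulo the ideal $(I\otimes A)[s,ds]$,

(c) $H|_1$ takes values in $R'$.

\noindent All three conditions may be checked on the basis. We use
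induction over the basis and put
\begin{equation}\label{formula}
H(x)=h(x)+\ints H(dx)-d(s\,\kappa z)\,,\qquad\text{where}\quad
z=h(x)+\intI H(dx)\,.
\end{equation}
Since $H(dx)$ is a cocycle with $H(dx)|_0=h(dx)$,
Equation~(\ref{ftc}) gives
$$dH(x)=h(dx)+H(dx)-h(dx)=H(dx)\,,$$
as required. Condition~(a) is clear. Condition~(b) holds because
modulo the ideal we have $h(x)\equiv P(x)$, $\kappa z\equiv0$ and
$\ints H(dx)\equiv\ints P(dx)=0$. For~(c), note that
$H(x)|_1=z-d\kappa z$. Applying $d$ gives $dz=H(dx)|_1$, which lies in
$R'$ by induction. So $\kappa dz=0$, and by~(\ref{kappa})
$$H(x)|_1=(1-d\kappa-\kappa d)z\in R'\,.$$

Thus $H\in S(A[s,ds])$ is a homotopy from $h$ to a standard simplex,
and we define $\lambda(h)$ by $H|_1=\xi\lambda(h)$.

The operators $\kappa$, $\ints$ and $\intI$ act on forms only, so they
commute with every morphism of $B$-algebras $f:A\to A'$. By induction,
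(\ref{formula}) attaches to $f\circ h$ the homotopy $f\circ H$. Hence
$\lambda$ is natural.

Finally, if $h$ is standard, then $H=h$. For if $H(dx)=h(dx)$, both
integrals vanish, so $z=h(x)\in R'$ and $\kappa z=0$. Hence
$\lambda\xi(D)=D$.
\end{pf}

\begin{them}\label{bij}
For every $\ell\geq1$, the map $\Xi_\ell$ is well-defined and
bijective.
\end{them}
\begin{pf}
By naturality, $\xi$ and $\lambda$ commute with the two morphisms
$A[s,ds]\to A$ taking ends. So both preserve homotopy. By
Lemma~\ref{homotopy} they induce maps between
$h^{-\ell}\Deru_C(B,A)$ and $\pi_\ell\shom_C(B,A)$, the first of which
is $\Xi_\ell$. By Lemma~\ref{straight} these are inverse to each
other.
\end{pf}

\begin{numrmk}[The inverse]
The proof shows that $\Xi_\ell^{-1}[h]$ is represented by the
derivation with values
$$\lambda(h)(x)=\intD h(x)+\intD\intI H(dx)$$
on the basis. So the inverse is integration over the simplex,
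corrected by an integral over the part of the homotopy which has
already been built. The choices of $\kappa$ and of the basis do not
affect its class, as they do not enter the definition of $\Xi_\ell$.
\end{numrmk}

\subsection{The group structure}

If all basis elements have the same degree, then $dx\in C$ for all
$x$. In Case~(ii) of Theorem~\ref{main} we need only this weaker
condition.

\begin{lem}[Additivity]\label{hom}
The map $\Xi_\ell$ is a group homomorphism if $\ell\geq2$, or if
$dx\in C$ for all $x$.
\end{lem}
\begin{pf}
The closed $\ell$-forms $\alpha=\sigma_{\ell-1}\omega$ and
$\beta=\sigma_\ell\omega$ on $\Delta^{\ell+1}$ have faces
$(0,\ldots,0,\omega,\omega,0)$ and $(0,\ldots,0,0,\omega,\omega)$. For
$D,D'\in Z(A)$, the linear map
$$\Psi=P+\alpha D+\beta D'$$
commutes with $d$. Let $\Phi$ be the morphism of graded algebras which
agrees with $\Psi$ on $C$ and on the basis. Checking on the basis, we
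see that $\Phi$ has faces
$$\big(P,\ldots,P,\;\xi(D),\;\xi(D+D'),\;\xi(D')\big)\,.$$
It remains to show that $\Phi$ commutes with $d$. As
$d\Phi(x)=\Psi(dx)$, this means $\Phi(dx)=\Psi(dx)$, which is clear if
$dx\in C$. If $\ell\geq2$, then $2\ell>\ell+1$, so that
$\alpha^2=\alpha\beta=\beta^2=0$. Then $\Psi$ is multiplicative, and
$\Phi=\Psi$.
\end{pf}

\subsection{Degree zero}

\begin{prop}\label{zero}
Suppose that $dx\in C$ for all $x$. Sending $D$ to the morphism given
on the basis by $x\mapsto P(x)+D(x)$ defines a bijection
$$\Xi_0:h^0\Deru_C(B,A)\longrightarrow\pi_0\shom_C(B,A)\,.$$
Moreover, $h^{-\ell}\Deru_C(B,A)=\prod_xh^{\bar x-\ell}(A)$ for all
$\ell\geq0$.
\end{prop}
\begin{pf}
A derivation is freely determined by its values on the basis, and
$D(dx)=0$ gives $(\delta D)(x)=dD(x)$. This proves the last claim. It
also shows that $x\mapsto P(x)+D(x)$ extends $P|_C$ to a morphism of
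differential graded algebras exactly if $\delta D=0$. So we have a
bijection from the cocycles of degree zero to the vertices of
$\shom_C(B,A)$, natural in $A$. Applied to $A[s,ds]$, it matches
homotopies of cocycles with edges. Now use Lemma~\ref{homotopy}~(i),
whose proof holds for $\ell=0$ as well.
\end{pf}

Theorem~\ref{bij}, Lemma~\ref{hom} and Proposition~\ref{zero} together
prove Theorem~\ref{main}.

\begin{thebibliography}{99}

\bibitem{Beh}
K.~Behrend.
Differential graded schemes I: Perfect resolving algebras.
arXiv:math/0212225, 2002.

\bibitem{Ber}
A.~Berglund.
Rational homotopy theory of mapping spaces via Lie theory for
$L_\infty$-algebras.
{\em Homology Homotopy Appl.}, 17(2):343--369, 2015.

\bibitem{Ber2}
A.~Berglund.
On exponential groups and Maurer--Cartan spaces.
arXiv:2305.06904, 2023.

\bibitem{BL}
J.~Block and A.~Lazarev.
Andr\'e--Quillen cohomology and rational homotopy of function spaces.
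{\em Adv. Math.}, 193:18--39, 2005.

\bibitem{BM}
U.~Buijs and A.~Murillo.
The rational homotopy Lie algebra of function spaces.
{\em Comment. Math. Helv.}, 83:723--739, 2008.

\bibitem{FHT}
Y.~F\'elix, S.~Halperin and J.-C.~Thomas.
{\em Rational Homotopy Theory}.
Graduate Texts in Mathematics 205, Springer, 2001.

\bibitem{Get}
E.~Getzler.
Lie theory for nilpotent $L_\infty$-algebras.
{\em Ann. of Math.}, 170:271--301, 2009.

\bibitem{Her}
T.~Hertl.
Fibrewise orbifold resolutions with applications to
$\mathrm{G}_2$-moduli spaces.
arXiv:2606.21128, 2026.

\bibitem{Laz}
A.~Lazarev.
Spaces of multiplicative maps between highly structured ring spectra.
arXiv:math/0209388, 2002.

\bibitem{LS}
G.~Lupton and S.~B.~Smith.
Rationalized evaluation subgroups of a map I: Sullivan models,
derivations and $G$-sequences.
{\em J. Pure Appl. Algebra}, 209:159--171, 2007.

\bibitem{May}
J.~P.~May.
{\em Simplicial Objects in Algebraic Topology}.
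Van Nostrand, 1967.

\bibitem{RV}
D.~Robert-Nicoud and B.~Vallette.
Higher Lie theory.
arXiv:2010.10485, 2020.

\bibitem{Sul}
D.~Sullivan.
Infinitesimal computations in topology.
{\em Publ. Math. IH\'ES}, 47:269--331, 1977.

\end{thebibliography}

\end{document}
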